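# Mixing times of random digraphs near criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the mixing time of the lazy random walk on the largest strong component of the random digraph $D(n,(1+\varepsilon)/n)$, in the critical window and throughout the barely supercritical phase. If the component has $v$ vertices and cyclomatic number $s$, the order is $v^{1+1/s}-v$. In the window this is a random power of $n$. When $\varepsilon^3n\gg\log n$ we also prove cutoff and find its location.

## 1 Introduction

We study how long a random walk takes to reach equilibrium on a random directed graph when the giant component is just emerging.

For the undirected graph $G(n,(1+\varepsilon)/n)$ the answer is known. The mixing time on the largest component has order $\log^2n$ for fixed $\varepsilon>0$ [1], [8]. Nachmias and Peres [14] showed that it has order $n$ in the critical window $\varepsilon=O(n^{-1/3})$. Ding, Lubetzky and Peres [6] found the order $\varepsilon^{-3}\log^2(\varepsilon^3n)$ in between.

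The random digraph has the same critical window, and its strong components are well understood [13], [5], [11]. The results on mixing, however, concern graphs far from criticality. They assume degrees of at least logarithmic order [4], [2], or prescribed degrees of at least two [3]. Near criticality almost every vertex of the component has out-degree one, the walk is not reversible, and its stationary law is not explicit. To our knowledge, the order of the mixing time was not known anywhere in this range.

We prove the directed counterparts of [14] and [6]. Let the largest strong component have $v$ vertices and $v+s-1$ arcs. Whenever $\varepsilon\to0$ and $\varepsilon n^{1/3}$ is bounded below, we show that
$$t_{\rm mix}\asymp v^{1+1/s}-v .$$
In the window, the order is therefore one of $n^{2/3},n^{1/2},n^{4/9},n^{5/12},\dots$, and each occurs with probability bounded away from zero. If $\varepsilon^3n/\log n\to\infty$, there is cutoff at time
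$$\frac{2\log(\varepsilon^3n)+\log_2(\varepsilon^5n^2)}{\varepsilon}.$$

The closest results in mechanism concern a cycle with drift and added edges. Gerencsér and Hendrickx [10] obtained a spectral gap from the cancellation of phases caused by independent geometric arc lengths, and we use cancellation of this kind in Section 4. The exponent $3/2$ for one added edge appears in [9], and $(k+2)/(k+1)$ for a fixed number $k$ of added edges in [7].

From Bordenave, Caputo and Salez [3] we take the entropic time, the local approximation of the stationary law, and the device of revealing the graph along many independent walks. The truncated second moment over vectors of step counts parallels the treatment of random Abelian Cayley graphs in [12].

Section 2 defines the walk and an auxiliary graph model. Section 3 states the theorem for this model and proves it when there are many cycles. Section 4 treats the remaining cases. Section 5 transfers the result to $D(n,p)$, and Section 6 concludes.

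## 2 Random digraphs, kernels and mixing times

**Definition 1.** In $D(n,p)$ each of the $n(n-1)$ possible arcs is present independently with probability $p$. We write $\mathcal C$ for the largest strongly connected component, with ties broken by the smallest vertex label. If a strongly connected digraph has $v$ vertices and $M=v+r$ arcs, its *excess* is $r$ and its *cyclomatic number* is $s=r+1$.

**Definition 2.** On a strongly connected digraph, the walk $Y$ follows a uniformly chosen outgoing arc at each step. Its stationary law is $\pi$. The *lazy walk* is $X_t=Y_{N_t}$, where $N_t$ counts the heads in $t$ independent fair coin tosses. We let $t_{\rm mix}(\alpha)$ be the first time at which $X_t$ is within total variation distance $\alpha$ of $\pi$ from every start, and put $t_{\rm mix}=t_{\rm mix}(1/4)$.

For random quantities, $\asymp$ means that the ratio and its inverse are both tight. Constants $c,C>0$ may change from line to line and may depend on a fixed parameter $\delta$.

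It is convenient to separate the branching structure from the lengths of the unbranched stretches. We do so with the configuration model of Pérez-Giménez and Wormald [15].

**Definition 3.** For $r\ge1$ and $M=v+r$, construct $\mathcal G(v,r)$ as follows.

1. Consider degree sequences $d_i^\pm\ge1$, $i\le v$, with $\sum d_i^+=\sum d_i^-=M$. Vertices of total degree at least three are *kernel vertices*. The sum of their out-degrees is $m\in[r,3r]$. Choose a sequence with probability proportional to $m/\prod_i d_i^+!\,d_i^-!$.
2. Give each kernel vertex $d_i^+$ tails and $d_i^-$ heads, and match tails to heads uniformly. The resulting multigraph is the *kernel* $K$.
3. Independently choose positive integers $\ell_e$, one for each tail, uniformly subject to $\sum\ell_e=M$. Subdivide the arc $e$ into $\ell_e$ arcs, inserting the other vertices in uniformly random order.

We put $L=M/m$. A *fork* is a vertex of out-degree at least two. The kernel is *cubic* if all its vertices have total degree three. It then has $r$ forks, $r$ other vertices and $m=3r$ arcs.

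**Lemma 4.** *Let $v\to\infty$ and $1\le r=o(v)$.*

(i) *If $r=o(\sqrt v)$, then $K$ is cubic with probability tending to one.*

(ii) *If $r\to\infty$, then with probability tending to one*
$$\max_i(d_i^++d_i^-)\le\log r,\qquad\sum_{i:\,d_i^++d_i^-\ge4}(d_i^++d_i^-)^2=o(r).\tag{1}$$

(iii) *The probability that $\mathcal G(v,r)$ is simple and strongly connected is bounded away from zero.*

*Proof.* Dropping the factor $m$ changes probabilities by a factor of at most three and makes the in- and out-degrees independent. Suppose $d_1^+=j+2$, and move one unit of out-degree to a vertex of out-degree one. This multiplies the weight by $(j+2)/2$. It can be done in at least $v-r$ ways and undone in at most $r$ ways. By induction, $\mathbb P(d_1^+=j+1)\le(3r/v)^j/j!$.

The expected number of vertices of total degree $j+2$ is therefore at most $3v(6r/v)^j/j!$. This gives (i) and (ii).

For $r\to\infty$ and $r=o(v)$, the probability in (iii) tends to $1/9$ by [15, Section 5]. Whether the factor $m$ is included does not matter, since (1) gives $m\sim3r$. For bounded $r$, a cubic kernel is strongly connected with positive probability, and all $\ell_e$ exceed one with probability tending to one. ∎

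**Lemma 5.** *Suppose $L=1$ or $L\ge2$. The joint mass function of any $m/2$ or fewer of the $\ell_e$ is at most $C$ times that of independent geometric variables of mean $L$. For any $m-1$ of them, the same holds with $C\sqrt m$ in place of $C$.*

*Proof.* The case $L=1$ is trivial. Otherwise the $\ell_e$ are independent geometric variables conditioned on having sum $M$. This event has probability
$$L^{-1}\,\mathbb P({\rm Bin}(M,1/L)=m)\ge c/(L\sqrt m).$$
Their characteristic function $\psi$ satisfies
$$|\psi(\theta)|^2\le(1+cL^2\theta^2)^{-1},\qquad|\theta|\le\pi.\tag{2}$$
So a sum of $j$ of them takes any given value with probability at most $C/(L\sqrt j)$. This follows by Fourier inversion for $j\ge2$ and directly for $j=1$. Apply it to the unspecified coordinates. ∎

Thus an exploration that reveals at most $m/2$ lengths may treat them as independent geometric variables, at the cost of a constant factor in upper bounds.

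We fix some terminology. A *path* is a directed walk in $K$, and it is *simple* if it repeats no vertex. Its *length* $\ell(\gamma)$ is the sum of the $\ell_e$ along it. Its *weight* $w(\gamma)$ is the probability that the random walk on $K$ follows it. A *branching* is a step out of a fork. The walk on $K$ has transition matrix $Q$ and stationary law $\mu$.

By choosing the next arc in advance, we regard $Y$ as a chain on the $M$ *states* $(e,i)$, $0\le i<\ell_e$. The walk on vertices is a projection of this chain. In Sections 3 and 4, "a.a.s." means that the probability that $K$ is strongly connected and the assertion fails tends to zero.

## 3 Random walks on subdivided kernels

The result for the auxiliary model is the following.

**Theorem 6.** *Let $v\to\infty$ and $1\le r=o(v)$, and condition $\mathcal G(v,r)$ on strong connectivity. Then $t_{\rm mix}\asymp v^{1+1/s}-v$. If $r/\log v\to\infty$, then for every $\alpha\in(0,1)$ we have $t_{\rm mix}(\alpha)/t_*\to1$ in probability, where*
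$$t_*=\frac vr\big(2\log r+\log_2(rv)\big).$$

The walk branches about once in $3L$ steps, and from the worst start it waits $3L\log r$ steps before it branches at all. Laziness blurs its position over roughly $\sqrt L$ sites, so it must produce about $M/\sqrt L$ different outcomes. On a large kernel each branching doubles the number of outcomes. On a small kernel many paths use the same arcs equally often and end at the same place, so the number of outcomes grows only polynomially.

In this section we control the initial wait, describe typical paths, and show that the walk mixes once its time is blurred on a given scale. This settles the case of large kernels. In the next section we show that on small kernels the random lengths supply the blurring.

Let $r\to\infty$ and fix kernel degrees satisfying (1). Lemmas 7 and 8 and Proposition 9 hold for any $M$ with $L=1$ or $L\ge2$. The case $L=1$ describes the walk on $K$ itself. Put
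$$\lambda=\log r,\qquad\eta=e^{-\lambda^{1/4}},\qquad q=\lceil\eta^{-3}\rceil,\qquad h=\lceil\lambda^{1/3}\rceil,\qquad g=\lceil\lambda^{3/4}\rceil .$$

When arcs are revealed one at a time, a *collision* occurs if the newly revealed endpoint is a vertex seen before. An exploration of $r^{o(1)}$ arcs has a collision with probability at most $r^{-1+o(1)}$, and two collisions with probability at most $r^{-2+o(1)}$. Since $\lambda^g=r^{o(1)}$, a.a.s.
$$\text{every undirected ball of radius $g$ in $K$ contains at most one cycle.}\tag{3}$$

**Lemma 7.** *Fix $\delta\in(0,1)$. A.a.s. every path with at most $h+1$ branchings has at most $4\lambda$ arcs and length at most $(3+\delta)L\lambda$.*

*Proof.* Let $\theta=1/((3+\delta/2)L)$. A geometric variable $\ell$ of mean $L$ has $\mathbb Ee^{\theta\ell}\le(1-\theta L)^{-1}<3/2$. By (1), for fixed $\zeta\in(0,1)$,
$$\frac1m\sum_{y\in K}d^-_yd^+_y\,\zeta^{\mathbf 1\{y\text{ is a fork}\}}=\tfrac23(1+\zeta)+o(1).$$
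Choose $\zeta$ so small that the product of these two bounds is below a constant $\rho<1$.

For $k\le4\lambda$, the expected sum of $\zeta^{\#\text{branchings}}e^{\theta\ell(\gamma)}$ is then at most $Cm\rho^k$ over simple paths with $k$ arcs. Over simple cycles with $k$ arcs it is at most $C\rho^k$. By Markov's inequality, a.a.s. those with at most $h+1$ branchings satisfy $\theta\ell(\gamma)\le\lambda+O(h)$ and $\theta\ell(\gamma)=O(h)$, respectively.

The same calculation with unit lengths shows that no such simple path has $\lfloor4\lambda\rfloor$ arcs. So the restriction on $k$ can be dropped.

By strong connectivity every cycle contains a fork. A path with at most $h+1$ branchings thus decomposes into a simple path and at most $h+1$ simple cycles. Since $h^2=o(\lambda)$, both claims follow. ∎

For a trajectory $x_0,x_1,\dots$ on $K$, let $\kappa$ be the number of steps up to and including its $h$th branching. Let $\sigma_k$ be the segment from $x_\kappa$ to $x_{\kappa+k}$. Given $\delta$ and an integer $\tau$, call the trajectory *typical* if each of $x_{\kappa+1},\dots,x_{\kappa+\tau}$ differs from all its predecessors and, for all $k\le\tau$,
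$$|\ell(\sigma_k)-kL|\le\delta L(k+\lambda),\qquad\Big|\log_2\frac1{w(\sigma_k)}-\frac k3\Big|\le\delta(k+\lambda).\tag{4}$$

**Lemma 8.** *Fix $\delta>0$ and let $4\lambda\le\tau\le1/\eta$. A.a.s., from every start, the trajectory is typical with probability at least $1-3\eta$.*

*Proof.* Call a trajectory bad if $\kappa\le\tau$ and it is not typical. By Lemma 7 it suffices to bound the probability of being bad.

Run $q$ independent walks of $2\tau$ steps from $x$, one after another, revealing arcs as they are needed. Outside an event of probability $r^{-2+o(1)}$ there is at most one collision. A bad walk that causes no collision is of one of two kinds.

*Its first $\kappa$ arcs were revealed by earlier walks.* In a graph with at most one cycle, at most $h+2$ paths from $x$ end with their $h$th branching on a given arc. Each has weight at most $2^{-h}$. So this case has conditional probability at most $2q\tau(h+2)2^{-h}=o(\eta)$.

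*All its arcs from the $\kappa$th on are newly revealed, and (4) fails.* Each new length is geometric. At each newly reached vertex, $\log_2d^+$ has conditional mean $1/3+o(1)$ and is at most $\log_2\lambda$. The Chernoff and Azuma inequalities bound this case by $\sum_kCe^{-c(k+\lambda)/\log^2\lambda}=o(\eta)$.

Hence at least $2\eta q$ walks are bad with probability at most $r^{-2+o(1)}+Ce^{-c\eta q}=o(1/m)$. On a graph where the assertion fails at $x$, that event has probability at least $1/2$. A union bound over $x$ finishes the proof. ∎

Our approximation to the stationary law is
$$W(y)=\sum_xd_x^-Q^h(x,y),\qquad\tilde\pi(e,i)=\frac{W(y)}{d_y^+M}\quad\text{for $e$ leaving }y .$$
Note that $\sum_yW(y)=m$ and $W\le\lambda^{h+1}=r^{o(1)}$.

**Proposition 9.** *Fix $\delta\in(0,1/10)$. Let $1\le B\le L$ be an integer such that $\Lambda=\log_2(M/B)\le\eta^{-1/2}$, and set $T_0=\lceil3(1+\delta)L(\lambda+\Lambda)\rceil$. A.a.s., for every starting state and every independent time $T\in[T_0,2T_0]$ with a unimodal mass function $f$,*
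$$\|\operatorname{law}(Y_T)-\tilde\pi\|_1\le C\sqrt\eta+C(B-1)\max f .$$
*Averaging over the start gives the same bound for $\|\pi-\tilde\pi\|_1$.*

*Proof.* Note that $\Lambda\ge\lambda$, and put $\tau=\lceil20\Lambda\rceil$. Call a path *admissible* if:

- it has at most $2\tau$ arcs and at least $h$ branchings;
- each vertex after $x_\kappa$ differs from all its predecessors;
- the part after $x_\kappa$ has weight at most $2^{-(1+\delta/2)\Lambda}$.

Apply Lemmas 7 and 8 with $\delta/100$. From any state, the path of whole kernel arcs traversed by time $T$ is then admissible with probability at least $1-3\eta$.

Let $A_{xy}(u)$ be the total weight of admissible paths of length $u$ from $x$ to $y$. We will bound $A_{xy}(I)=\sum_{u\in I}A_{xy}(u)$ for the blocks $I=[jB,(j+1)B)$.

*The majorant.* Let $b_k(y)$ be the largest weight of a path with $k$ arcs ending at $y$. At a newly reached vertex, $1/d^+$ has mean $5/6+o(1)$. Revealing one walk from each start therefore gives, for $k\le g$,
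$$\mathbb E\sum_yb_k(y)^2\le\mathbb E\sum_{\gamma\text{ with }k\text{ arcs}}w(\gamma)^2\le Cm\,(0.84)^k.$$

Call $y$ *regular* if $b_g(y)\le(0.95)^g$ and no vertex has two different paths of at most $g$ arcs to $y$. The expected number of irregular vertices is at most $Cm(0.94)^g$. Also $\mathbb E\sum_yb_h(y)\le Cm(0.92)^h$.

Put $S=\lambda^{h+1}+2q\tau=e^{o(g)}$, and define
$$W^+(y)=\begin{cases}W(y)+2q\tau\lambda\,b_h(y)+2\eta,&y\text{ regular},\\2\lambda S,&\text{otherwise.}\end{cases}$$
Then $W^+\ge W$ and $\mathbb E\sum_y(W^+(y)-W(y))=O(\eta m)$. We claim that a.a.s., for all $x,y$ and all blocks $I$ meeting $[0,2T_0]$,
$$A_{xy}(I)\le(1+3\eta)\,W^+(y)\,B/M.\tag{5}$$

*A high moment.* A trajectory has at most one admissible initial segment ending at $y$. So $A_{xy}(I)^q$ is the probability that $q$ independent walks from $x$ all *succeed*, meaning that they have such a segment with length in $I$.

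First reveal all paths of at most $h$ arcs ending at $y$, with their lengths. This determines $W(y)$ and $b_h(y)$. Then run the walks in turn, for $2\tau$ steps each. At most $S$ arcs are revealed in total.

Let $K_i$ be the graph revealed before walk $i$. Property (3) and regularity of $y$ pass to subgraphs, with weights computed from the original degrees. When bounding the moment on these events, we may therefore assume that $K_i$ has them. Walk $i$ can succeed in two ways.

In the first, its segment after $x_\kappa$ lies in $K_i$. By (3), a simple path is determined by every $g$th vertex and its last vertex, up to two choices between consecutive ones. So $K_i$ has at most $2\tau(CS)^{2\tau/g+2}=e^{o(\Lambda)}$ simple paths with at most $2\tau$ arcs. This case has probability at most
$$e^{o(\Lambda)}2^{-(1+\delta/2)\Lambda}\le\eta B/M.$$

In the second, consider the last arc of that segment outside $K_i$. By admissibility, the walk is using this arc for the first time. It attaches to a head $z$ that is unmatched in $K_i$. The walk then follows a simple path $\sigma\subset K_i$ from the vertex of $z$ to $y$.

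Given $(z,\sigma)$, there are at most $B$ possible times for the new arc to end. Revealing lengths one unit at a time, a new arc ends at a prescribed time with probability at most $1/L$. It then attaches to $z$ with probability at most $1/(m-S)$. So this case has probability at most
$$(1+\eta)\frac BM\sum_{(z,\sigma)}w(\sigma).\tag{6}$$

The simple paths between two given vertices have total weight at most one. Hence the sum in (6) is always at most $\lambda(S+1)$.

For regular $y$ we can do better. Every $\sigma$ has at least $h$ arcs, because heads closer to $y$ were matched at the outset. We split the sum according to the number of arcs.

- Paths with exactly $h$ arcs contribute at most $W(y)$.
- A path with between $h+1$ and $g$ arcs is determined by its first arc. By regularity, that arc was revealed by one of the walks. These paths contribute at most $2q\tau\lambda\,b_h(y)$.
- For a longer path there are at most $S$ choices of its last $g$ arcs, each of weight at most $(0.95)^g$. There are at most $\lambda S$ choices of $z$, and the connecting parts have total weight at most one. These paths contribute at most $\lambda S^2(0.95)^g\le\eta$.

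So each walk succeeds with conditional probability at most $(1+\eta)B/M$ times the corresponding value of $W^+(y)$. By Markov's inequality for the $q$th moment, the probability that (3) holds and (5) fails for given $x,y,I$ is at most
$$C\Big(\frac{1+\eta}{1+3\eta}\Big)^q\le Ce^{-\eta q}.$$
There are $e^{O(\Lambda)}$ triples and $\Lambda=o(\eta q)$, which proves (5).

*Conclusion.* For every translate of the unimodal function $f$,
$$\sum_IB\max_If\le1+2(B-1)\max f.$$
Define $\tilde\pi^+$ as $\tilde\pi$, with $W^+$ in place of $W$. By (5), the part of the law of $Y_T$ that comes from admissible paths is pointwise at most
$$(1+3\eta)\big(1+2(B-1)\max f\big)\,\tilde\pi^+ .$$
That part has mass at least $1-3\eta$.

The $\ell_e$ are nonpositively correlated and have variance $O(L^2)$. Given $K$, the total mass of $\tilde\pi$ thus has mean one and variance at most $C\max W/m\le r^{-1+o(1)}$. The mass of $\tilde\pi^+-\tilde\pi$ has mean $O(\eta)$. So a.a.s. both measures have mass $1+O(\sqrt\eta)$, and the bound follows. ∎

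*Proof of Theorem 6 when $\log r\ge(\log\log v)^5$.* Take $B=\lceil\sqrt L\rceil$. Then $\Lambda=\frac12\log_2(rv)+O(1)\le\eta^{-1/2}$ and $t_*\sim6L(\lambda+\Lambda)$.

At time $t=\lceil2(1+\delta)T_0\rceil$, the variable $N_t$ lies in $[T_0,2T_0]$ with probability $1-o(1)$. Its mass function is $O(t^{-1/2})=o(1/B)$. Proposition 9 gives the upper bound.

For the lower bound we first find a slow start. From an unexplored kernel vertex of out-degree one, follow the forced path until it meets a fork or an explored vertex. Each unit step ends this trial with probability at most $(1/3+o(1))/L$. Since $L\to\infty$, the trial lasts $3(1-\delta/2)L\lambda$ steps with probability at least $r^{-1+\delta/2-o(1)}$. Make $\lfloor r^{1-\delta/4}\rfloor$ trials. A.a.s. they reveal $o(m/\lambda)$ arcs and one of them lasts this long.

Start there, and let $t=\lfloor(1-\delta)t_*\rfloor$. With probability $1-o(1)$, the walk $Y$ makes at most $3(1-\delta/2)L\Lambda$ steps after $x_\kappa$ by time $N_t$. By Lemma 8, its path so far then has at most $2\tau$ arcs and weight at least $2^{-(1-\delta/4)\Lambda}$. There are at most $C\Lambda\,2^{(1-\delta/4)\Lambda}$ such paths.

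Also $|N_t-t/2|\le\Lambda\sqrt t$ with probability $1-o(1)$. So $X_t$ is concentrated on at most $M\Lambda^C2^{-\delta\Lambda/4}$ vertices. Since $\tilde\pi\le r^{o(1)}/M$, this set has stationary mass $o(1)$.

Finally, $t_*\asymp(v/r)\log v\sim v^{1+1/s}-v$. ∎

## 4 Phase cancellation on small kernels

Now let $\log r\le(\log\log v)^5$. Then $L=v^{1-o(1)}$, and we may assume that $K$ is cubic. Passing to subsequences, we may also assume that $r$ is constant or tends to infinity.

For $e$ leaving $y$, put $\mu(e)=\mu(y)/d_y^+$, and let $\bar\ell=\sum_e\mu(e)\ell_e$. Then $\pi(e,i)=\mu(e)/\bar\ell$. Let $H$ be the largest expected hitting time for the walk on $K$, and let $\gamma_j$ be the path of its first $j$ steps.

If a path $\gamma$ leaves each fork $y$ exactly $n_y$ times, define
$$\beta(\gamma)=\prod_{y\text{ fork}}\beta_{n_y},\qquad\beta_k=\max_i\binom ki2^{-k}\le(k+1)^{-1/2}.$$
This quantity does not increase when $\gamma$ is extended.

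A path with a given start and number of steps is determined by its sequence of choices at each fork. Hence *the paths with the same start and the same arc counts as $\gamma$ have total weight at most $\beta(\gamma)$*.

**Lemma 10.** *Let $r\to\infty$. A.a.s. the following hold, with probabilities for the walk uniform in its start.*

(i) *We have $\bar\ell\sim L$. For $j\ge\lambda^4$, with probability $1-o(1)$, the path $\gamma_j$ has length $(1+o(1))j\bar\ell$ and $(1/3+o(1))j$ branchings.*

(ii) *We have $H\le r^C$.*

(iii) *Given $\lambda^4\le j=o(r)$, we have $\beta(\gamma_j)\le2^{-(1/3-o(1))j}$ with probability $1-o(1)$.*

(iv) *There is a tight random variable $C_K\ge1$, depending only on $K$, such that for each $j\ge r$ we have $\beta(\gamma_j)\le(C_Kr/j)^{r/2}$ with probability at least $0.99$.*

For constant $r$ there are finitely many kernels. In that case $\bar\ell\asymp L$ and $H=O(1)$, and the ergodic theorem gives (iv) and the length estimate in (i) as $j\to\infty$.

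*Proof.* For (i), cut the trajectory into blocks of $\lceil\lambda^2\rceil$ steps and apply Lemmas 7 and 8 to each. Atypical blocks contribute negligibly in expectation, because $\max\ell_e\le4L\lambda$ and $\eta\lambda\to0$. Letting $j\to\infty$ identifies $\bar\ell$.

For the other parts we use Proposition 9 with $L=B=1$. It gives
$$\|\mu-W/m\|_1\le C\sqrt\eta,\qquad\max_x\|Q^k(x,\cdot)-\mu\|_1\le2\,(C\sqrt\eta)^{\lfloor k/(C\lambda)\rfloor}.\tag{7}$$

*The distribution of $W$.* Explore backwards from $y$. Outside an event of probability $r^{-1+o(1)}$, $W(y)$ is a sum of $d_y^-$ independent copies of $\xi_h$, defined as follows. We have $\xi_0=1$. The variable $\xi_{k+1}$ is distributed as $\xi_k/2$ with probability $2/3$, and as the sum of two independent copies of $\xi_k$ with probability $1/3$.

On the associated branching tree, $(\xi_k)$ is a martingale of mean one, and $\mathbb E\xi_{k+1}^2=\frac56\mathbb E\xi_k^2+\frac23$. So it is bounded in $L^2$, and $\mathbb E\sum_yW(y)^2=O(m)$.

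The Laplace transform $\phi$ of its limit satisfies
$$\phi(u)=\tfrac23\phi(u/2)+\tfrac13\phi(u)^2.$$
The limit has mean one, so this forces $\phi(\infty)=0$. It then gives $\phi(u)\le\frac34\phi(u/2)$ for large $u$. By Jensen's inequality,
$$\mathbb P(\xi_h\le u)\le e\,\phi(1/u)\le Cu^c.\tag{8}$$

*The lower tail of $\mu$.* Let $\mathcal L$ be the set of $y$ with $W(y)<\eta^{1/4}$ or $\mu(y)<W(y)/(2m)$. By (7) and (8), a.a.s. $|\mathcal L|\le\eta^cm$.

The kernel with all arcs reversed has the same law, up to relabelling. Apply (7), the second moment bound and Cauchy–Schwarz to it. From every start, its walk is outside $\mathcal L$ after $C\lambda$ steps with probability $1-o(1)$.

So every vertex of $K$ can be reached in $C\lambda$ steps from outside $\mathcal L$. This gives $\min\mu\ge r^{-C}$, which with (7) proves (ii). Using (8) outside $\mathcal L$, and $\lambda|\mathcal L|=o(m)$ on it, we also obtain
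$$\sum_y\log_+\frac1{m\mu(y)}=O(m)\quad\text{in probability.}\tag{9}$$

*Returns.* Let $R(y)$ be the probability of returning to $y$ within $\lambda^2$ steps. In an exploration a return requires a collision, so $\mathbb E\sum_yR(y)=O(\lambda^4)$. Hence a.a.s. $\sum_yR(y)\le\lambda^5$.

By (7), a stationary walk returns to its start within $j=o(r)$ steps with probability at most
$$\sum_y\mu(y)\big(R(y)+\min(1,j\mu(y))\big)+o(1)\le\frac{\lambda^5\max W}m+\frac j{m^2}\sum_yW(y)^2+o(1).$$
A.a.s. this is $o(1)$. From any start, the walk is within $o(1)$ of stationarity after $\lambda^2$ steps. So only $o(j)$ of its visits are repeats, with probability $1-o(1)$. By (i) it leaves $(1/3-o(1))j$ distinct forks. Each contributes a factor at most $1/2$ to $\beta$, which proves (iii).

For (iv), put $G(y)=1+\sum_{k\ge1}(Q^k(y,y)-\mu(y))_+$. By (7), $G(y)\le C\lambda$ always, and $G(y)\le3$ if $R(y)\le1/2$. Thus $\sum_y\log(8G(y))=O(m)$.

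It suffices to consider $\lfloor j/2\rfloor$ stationary steps. The number $n_y$ of departures from $y$ then has mean $u_y=\lfloor j/2\rfloor\mu(y)$ and variance at most $2u_yG(y)$. We have
$$-\log(n_y+1)\le\log(2/u_y)+\mathbf 1\{n_y<u_y/2\}\log_+u_y.$$
By Chebyshev's inequality, the last term has expectation at most
$$\min\big(1,8G(y)/u_y\big)\log_+u_y\le\log(8G(y)).$$
Sum over the $r$ forks, and apply (9) and Markov's inequality. With probability at least $0.99$ this gives $2\log\beta(\gamma_j)\le r\log(r/j)+r\log C_K$. ∎

The next estimate shows that once $\beta$ is small, a delay much longer than the fluctuations of $N_t$ hardly changes the law of the walk.

**Proposition 11.** *Fix $\delta\in(0,1)$ and $C_0\ge1$. Let $K$ be a strongly connected cubic kernel, let $t=\tau L$ be an integer with $1\le\tau\le L^{2/3}$, and let $\beta_*>0$ and $a\ge1$.*

*Call a path usable if it has at most $C_0\tau$ arcs and $\beta(\gamma)\le\beta_*$. For $x\in K$, let $\nu_{x,u}$ be the law of $Y_{N_t+u}$ started at $x$, restricted to the event that the path of completed kernel arcs is usable. Let $\mathcal E_x$ be the average of $\|\nu_{x,u}-\nu_{x,u+u'}\|_1$ over integers $u\in[0,\delta t]$ and $u'\in[0,a)$. Then, averaging over the lengths,*
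$$\mathbb E\sum_x\mathcal E_x^2\le Cm^C\left(\beta_*\sqrt{\frac L\tau}+H^2\,\frac aL\,\frac{\log^2(2\tau)}{\sqrt\tau}+\frac1L\right).\tag{10}$$

*Proof.* Let $F_{xy}(u)=\sum_\gamma w(\gamma)\,\mathbb P(N_t+u=\ell(\gamma))$, summed over usable paths from $x$ to $y$. For $e$ leaving $y$ we have $\nu_{x,u}(e,i)=F_{xy}(u-i)/d_y^+$.

By Cauchy–Schwarz and Parseval, the left side of (10) is at most $M^2/(\delta t)=m^2L/(\delta\tau)$ times
$$\mathbb E\sum_{x,y}\int_{-\pi}^{\pi}\cos^{2t}(\theta/2)\,\min(4,a^2\theta^2)\,\Big|\sum_{\gamma:x\to y}w(\gamma)e^{i\theta\ell(\gamma)}\Big|^2d\theta.\tag{11}$$
For $|\theta|>1/(C_0\tau)$ the cosine factor is at most $\exp(-cL^{1/3})$. This range is absorbed by the last term of (10), and we discard it.

Fix a fork with incoming arc $e_0$ and outgoing arcs $e_1,e_2$. These arcs are distinct by strong connectivity. The integrand in (11) is nonnegative for arbitrary integer lengths. So by Lemma 5, at the cost of a factor $C\sqrt m$, we may take the $\ell_e$ with $e\ne e_0$ to be independent geometric variables and set $\ell_{e_0}=M-\sum_{e\ne e_0}\ell_e$.

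Expand the square. For a pair $\gamma,\gamma'$, let $\Delta$ be the difference of their arc counts, and put $c_e=\Delta_e-\Delta_{e_0}$. The expected phase has modulus $\prod_{e\ne e_0}|\psi(c_e\theta)|$. In the remaining range $|c_e\theta|\le2$, so (2) gives
$$|\psi(c_e\theta)|\le\min\Big(1,\frac C{L|c_e\theta|}\Big).$$
The two paths have the same endpoints, so $\Delta_{e_0}=\Delta_{e_1}+\Delta_{e_2}$. Hence $c_{e_1}=-\Delta_{e_2}$ and $c_{e_2}=-\Delta_{e_1}$, and the vector $(c_e)$ determines $\Delta$.

Fix $x$. The usable paths from $x$ have total weight $O(\tau)$. The pairs with a given vector $(c_e)$ therefore have total weight $O(\tau\beta_*)$. We distinguish three cases.

*All $c_e$ vanish.* The integral is $O(t^{-1/2})$, so these pairs contribute $O(\tau\beta_*/\sqrt t)$.

*Exactly one $c_e$ is nonzero.* The integral is $O(\log L/(L|c_e|))$. Summing over $e$ and $c_e$ gives
$$O(m\tau\beta_*\log^2L/L)=O(m\tau\beta_*/\sqrt t).$$

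*At least two $c_e$ are nonzero.* Keep the two largest in absolute value, and use $\int_{\mathbb R}\min(4,a^2\theta^2)\,\theta^{-2}d\theta=O(a)$. The integral is at most
$$\frac{Ca}{L^2\,(|\Delta_{e_1}|\vee1)(|\Delta_{e_2}|\vee1)}.$$

Let $V(i,k)$ be the total weight of usable paths from $x$ that use $e_1$ exactly $i$ times and $e_2$ exactly $k$ times. The walk attains these counts with probability $\binom{i+k}i2^{-i-k}$. It keeps them for at most $H+1$ steps on average. Hence
$$\sum_{i,k}V(i,k)^2\le(H+1)^2\sum_{j\le C_0\tau}\beta_j\le CH^2\sqrt\tau .$$
By Young's convolution inequality, this case contributes $O(aL^{-2}H^2\sqrt\tau\log^2(2\tau))$.

Summing over $x$ and multiplying by $C\sqrt m\cdot m^2L/(\delta\tau)$ gives (10). ∎

For the matching lower bound, let $J(\gamma)\in\mathbb Z^r$ record, at each fork, how many times $\gamma$ takes the first outgoing arc minus how many times it takes the second.

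**Lemma 12.** *Start at a kernel vertex. Suppose that the path of arcs completed by lazy time $t\ge1$ has $J(\gamma)\in\mathcal J$ with probability at least $1-\alpha$. Then for every $b\ge1$,*
$$\|\operatorname{law}(X_t)-\pi\|_{TV}\ge1-\alpha-b^{-2}-\frac{9b\sqrt t\,|\mathcal J|+1}{\bar\ell}.$$

*Proof.* We may assume $2b\sqrt t\le\bar\ell$. Take two paths with the same endpoints and the same $J$. The difference of their arc counts is a circulation that splits equally at each fork. By uniqueness of the stationary law it equals $k\,(\mu(e))_e$, where $k$ is the difference of their numbers of arcs. So their lengths differ by an integer multiple of $\bar\ell$.

With probability at least $1-b^{-2}$ we have $|N_t-t/2|\le b\sqrt t$. Given $J$ and the current arc $e$, this leaves at most $3b\sqrt t\,(\ell_e/\bar\ell+2)$ possible states. Each has stationary mass $\mu(e)/\bar\ell$. Summing over $e$ and $\mathcal J$ gives mass at most $9b\sqrt t\,|\mathcal J|/\bar\ell$. Passing from states to vertices adds at most $1/\bar\ell$. ∎

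*Proof of Theorem 6 in the remaining cases.* We may assume that $r/\log v\to\infty$ or that $r=O(\log v)$. In the first case $t_*\sim3L\log_2L$. In the second, $v^{1+1/s}-v\asymp rL^{1+1/s}$.

*Upper bounds.* Condition on $K$. In the two cases, respectively, choose
$$j=\Big\lceil\tfrac32(1+\delta)\log_2L\Big\rceil,\qquad\beta_*=L^{-1/2-\delta/4},$$
and
$$j=\big\lceil C_1C_K\,rL^{1/s}\big\rceil,\qquad\beta_*=(C_Kr/j)^{r/2},$$
where $C_1$ is a large constant.

If $r\to\infty$, let $t=\lceil2(1+\delta)jL\rceil$ and $a=\lfloor L/r^{C_2}\rfloor$, with $C_2$ large. If $r$ is constant, let $t=3jM$ and $a=\lfloor L\log j\rfloor$.

By Lemma 10 and the remark following it, we can choose $C_0$ so that each $\nu_{x,u}$ with $0\le u\le\delta t+a$ has mass $1-o(1)$ in the first case. In the second case its mass is at least $0.99-o(1)$.

The contributions of the last two terms of (10) tend to zero. That of the first term tends to zero in the first case and is at most $Cm^CC_1^{-s/2}$ in the second. Thus $\max_x\mathcal E_x\to0$ in probability if $r\to\infty$. For constant $r$, it is at most $0.01$ with probability as close to one as we wish, once $C_1$ is large.

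Let $U$ be uniform on the integers in $[0,a)$. We check that $Y_{N_t+u+U}$ is within $o(1)$ of $\pi$.

- If $r\to\infty$, apply Proposition 9 with $B=\lceil a/r\rceil$ and $T=T_0+U$. Here $\Lambda=O(\lambda)$, so $T_0=O(L\lambda)=o(t)$.
- If $r$ is constant, a fixed kernel vertex is hit in mean time $O(M)$ from every state. So the laws of $Y_U$ from any two states are within $O(M/a)=o(1)$ of each other, and hence of $\pi$.

For each $x$ there is therefore a $u\le\delta t$ such that $Y_{N_t+u}$ is within $o(1)$ of $\pi$ in the first case, and within $0.03$ in the second. Further steps cannot increase this distance.

An additional $\lceil3\delta t\rceil$ lazy steps contain more than $\delta t+\max\ell_e$ actual steps with probability $1-o(1)$. This covers both $u$ and the time needed to reach the kernel from an arbitrary start. The upper bounds follow.

*Lower bounds.* Suppose $r\to\infty$, and let $t=\lfloor3(1-\delta)L\log_2L\rfloor$. By Lemma 10(i), with probability $1-o(1)$ at most $\frac12(1-\delta/2)\log_2L$ branchings have occurred. We can thus take $|\mathcal J|\le2L^{1/2-\delta/4}$ in Lemma 12, and the distance tends to one. This proves the lower bound in the first case. It also does so in the second case when $L^{1/s}$ is bounded, since then $rL^{1+1/s}=O(L\log L)$.

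Otherwise we may assume $L^{1/s}\to\infty$. Put $j=\lfloor c_1rL^{1/s}\rfloor\ge r$ and $t=\lfloor j\bar\ell\rfloor$. With probability $1-o(1)$, fewer than $j$ arcs have been completed by time $t$.

The process $J(\gamma_k)$ is a martingale with increments of norm at most one. By Doob's inequality, with probability at least $0.99$ it stays in the ball of radius $10\sqrt j$ up to step $j$. A volume comparison shows that this ball contains at most $(Cj/r)^{r/2}$ lattice points. Taking these points for $\mathcal J$ gives
$$\frac{\sqrt t\,|\mathcal J|}{\bar\ell}\le C\sqrt r\,(Cc_1)^{s/2}.$$
For small $c_1$, Lemma 12 with $b=10$ yields $t_{\rm mix}>t\asymp rL^{1+1/s}$. ∎

## 5 Mixing times for $D(n,p)$

To transfer Theorem 6 we need the conditional law of $\mathcal C$ and the size of its excess. Let $\mathcal N(v,r)$ be the number of strongly connected simple digraphs on $v$ labelled vertices with excess $r$, and put $p'=p/(1-p)$.

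**Proposition 13.** *Given that $\mathcal C$ has $v\ge2$ vertices, the probability that it has excess $r$ is proportional to $\mathcal N(v,r)\,p'^{\,r}$. Given also $r\ge1$, it is distributed, up to relabelling, as $\mathcal G(v,r)$ conditioned to be simple and strongly connected.*

*Proof.* Replacing $\mathcal C$ by another strongly connected digraph on the same vertices does not change the partition into strong components. So, given its vertex set, $\mathcal C$ is $D(v,p)$ conditioned on strong connectivity. This proves the first claim and shows that $\mathcal C$ is uniform given $v$ and $r$.

For a given degree sequence, steps 2 and 3 of Definition 3 have
$$m!\binom{M-1}{m-1}(M-m)!=m\,(M-1)!$$
equally likely outcomes. Each simple strongly connected digraph with those degrees arises from $\prod_i d_i^+!\,d_i^-!$ of them. Its probability is therefore $1/Z$, where
$$Z=(M-1)!\sum_d\frac{m}{\prod_id_i^+!\,d_i^-!}.\tag{12}$$
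This does not depend on the digraph. ∎

We use two known facts about $p=(1+\varepsilon)/n$.

- If $\varepsilon n^{1/3}$ is bounded, then $v\asymp n^{1/3}$. This is proved in [5] for fixed $\varepsilon n^{1/3}$, and it extends to bounded sequences because $v$ is monotone in $p$.
- If $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then $v/(4\varepsilon^2n)\to1$ in probability [13].

**Lemma 14.** *In the first case $r$ is tight, and it takes each fixed value $r\ge0$ with probability bounded away from zero. In the second case $r/(4\varepsilon^3n)\to1$ in probability.*

*Proof.* Condition on $v$. We may assume $v\to\infty$ and $vp\to0$. Put $\omega_r=\mathcal N(v,r)\,p'^{\,r}/(v-1)!$, so that $\omega_0=1$, and put $\rho=(v^3p'/4)^{1/2}=o(v)$.

Without the factor $m$, the sum in (12) is the square of the coefficient of $x^r$ in $((e^x-1)/x)^v$. Coefficientwise,
$$e^{x/2}\le\frac{e^x-1}x\le\frac1{1-x/2}.$$
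So that coefficient lies between $(v/2)^r/r!$ and $(M/2)^r/r!$. By Lemma 4(iii), for $r\ge1$,
$$c\,r\,\frac{\rho^{2r}}{r!^2}\le\omega_r\le3r\Big(1+\frac rv\Big)^{3r}\frac{\rho^{2r}}{r!^2},\tag{13}$$
where the lower bound requires $r=o(v)$.

The crude bound $\mathcal N(v,r)\le(ev)^M$ gives $\omega_r\le ve^{2v}(evp')^r$. Hence $\sum_{r>\delta'v}\omega_r\to0$ for every fixed $\delta'>0$.

In the first case $\rho\asymp1$, and (13) gives both claims.

In the second case $\rho\sim4\varepsilon^3n\to\infty$ and $\omega_{\lfloor\rho\rfloor}\ge e^{2\rho-o(\rho)}$. For $|r-\rho|>\delta\rho$, Stirling's bound gives
$$\rho^{2r}/r!^2\le\exp\big(2\rho-c\max(r,\rho)\big).$$
Taking $\delta'$ small in terms of $\delta$ shows that these values of $r$ carry a vanishing fraction of the total weight. ∎

We arrive at the main result.

**Theorem 15.** *Let $p=(1+\varepsilon)/n$, where $\varepsilon\to0$ and $\varepsilon n^{1/3}$ is bounded below. Let the largest strong component of $D(n,p)$ have $v$ vertices and cyclomatic number $s$. The lazy walk on it satisfies*
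$$t_{\rm mix}\asymp v^{1+1/s}-v.$$
*Moreover:*

(i) *If $\varepsilon^3n$ is bounded, then $t_{\rm mix}\asymp n^{(1+1/s)/3}$. The variable $s$ is tight and takes each fixed positive integer value with probability bounded away from zero.*

(ii) *If $\varepsilon^3n\to\infty$, then $v\sim4\varepsilon^2n$ and $s\sim4\varepsilon^3n$ in probability.*

(iii) *If $\varepsilon^3n/\log n\to\infty$, then for every $\alpha\in(0,1)$,*
$$\frac{\varepsilon\,t_{\rm mix}(\alpha)}{2\log(\varepsilon^3n)+\log_2(\varepsilon^5n^2)}\longrightarrow1\quad\text{in probability.}$$

*Proof.* By passing to subsequences we may assume that one of the two cases of Lemma 14 holds. In both, $v\to\infty$ and $r/v\to0$ in probability.

If $r=0$, then $\mathcal C$ is a directed cycle. The position is then a binomial variable modulo $v$, so $t_{\rm mix}\asymp v^2$.

If $r\ge1$, apply Proposition 13. By Lemma 4(iii), conditioning on simplicity preserves the conclusions of Theorem 6. That theorem holds along every deterministic sequence with $v\to\infty$ and $r/v\to0$, so it may be applied conditionally on the random pair $(v,r)$. Substituting the estimates for $v$ and $r$ gives (i)–(iii). ∎

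## 6 Conclusions

A single expression, $v^{1+1/s}-v$, gives the order of the mixing time in the critical window and the whole barely supercritical phase. In the window, each additional independent cycle lowers the exponent, whereas the exponent for the undirected graph is deterministic. Once the number of independent cycles is much larger than $\log n$, the mixing time is the sum of the longest initial wait and an entropic time.

In the range $1\ll\varepsilon^3n=O(\log n)$ we have determined only the order. We expect cutoff there too. Our upper and lower estimates for the number of arc-count vectors differ by a factor $e^{O(r)}$, which would have to be reduced to $e^{o(r)}$.

It would also be interesting to find the limit law of $t_{\rm mix}/n^{(1+1/s)/3}$ in the window, in terms of the scaling limit of [11].
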